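\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Limits on Gradient Compression in General Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many bits of each stochastic subgradient are needed to keep the unquantized convergence rate? Mayekar and Tyagi answered this for $\ell_p$ spaces, up to logarithmic factors. We study an arbitrary norm on $\R^d$, where the unquantized guarantee is $\Delta/\sqrt T$ and $\Delta$ is the martingale type 2 constant of the dual norm. We show that $\Omega(d/\Delta^2)$ bits are always necessary, and that this many suffice for every unitarily invariant matrix norm. For symmetric and unconditional norms, the largest possible overheads are $\Theta(\log d)$ and $\Theta(\log^2d)$. For a class of symmetric norms containing every $\ell_p$, we find the precision up to constants. For general norms the overhead can be polynomial: up to logarithms, the possible precisions are exactly those between $d/\Delta^2$ and $d/\Delta$. Adaptive variable-length quantizers bring the overhead down to $O(\log^2d)$ for every norm.
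\end{abstract}

\section{Introduction}

We study first-order stochastic convex optimization when each subgradient estimate is written in $r$ bits before the algorithm sees it. The domain is bounded in a norm on $\R^d$, and the estimates are unbiased and bounded in the dual norm. We seek the least precision $r^*$ that preserves the unquantized rate. For $\ell_p$ with $p\ge2$, Mayekar and Tyagi~\cite{MT} proved
\[
d^{2/p}\vee\log d\ \lesssim\ r^*\ \lesssim\ d^{2/p}\log(2d^{1-2/p}).
\]
For $p<2$ they placed $r^*$ between $\Omega(d/\log d)$ and $O(d\log\log d)$.

We extend their theorem to all norms. The natural scale for $r^*$ turns out to be $d/\Delta^2$, where $\Delta$ is the constant in the unquantized rate. It is a lower bound for every norm and the exact order for every unitarily invariant norm. We determine how far $r^*$ can exceed it for symmetric norms, for unconditional norms and, up to logarithms, for general norms. As a special case, both gaps above close. For $p\ge2$ the answer is $(p\wedge\log d)\,d^{2/p}$, the Dvoretzky dimension of $\ell_p^d$.

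Our main quantizer, $LevelQ$, samples a dyadic block of singular values or coordinates and describes only that block. A second, $ChainQ$, samples links of a generic chaining in a metric that follows the state of the algorithm. Both are analyzed by Gaussian smoothing, which controls the accumulated quantization noise through its covariance in a single step. The general lower bound combines a Fisher information argument with Milman's position of a convex body.

Closest to our work, besides~\cite{MT}, is~\cite{ACMT}, which extends the $\ell_p$ lower bounds to adaptive quantizers and gives a scheme for $p=1$ at every precision. The logarithmic gap for $p>2$ remains there and in~\cite{May}. The recent papers~\cite{Kim,JGC} treat Euclidean problems with Gaussian noise. Mean estimation in symmetric and Schatten norms was studied in~\cite{LNRW}, but with statistical queries in place of bits. We know of no earlier characterization of $r^*$ beyond $\ell_p$.

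Several ingredients come from earlier work. Convex hull codebooks appear in~\cite{vq,MT}, rank-one sampling in~\cite{atomo,ADFS}, and dyadic decompositions for symmetric norms in~\cite{LNRW}. Other borrowed ideas are credited where they are used.

\textbf{Notation}: The symbols $\lesssim$, $\asymp$, $O(\cdot)$, $C$ and $c$ involve only absolute constants, while $o(\cdot)$ refers to $T\to\infty$ with the norm and $r$ fixed. We write $\wedge,\vee$ for minimum and maximum, $\log$ for $\log_2$, and $q=p/(p-1)$. The Euclidean (Frobenius) norm is $|\cdot|$, the $\ell_p$ unit ball is $B_p$, and $G$ is a standard Gaussian vector or matrix. A set $V$ has support function $h_V$ and Gaussian width $w(V)=\E h_V(G)$.

\section{Preliminaries}
\subsection{The Setup}
We use the model of~\cite{MT} with a general norm $\norm\cdot$ on $\R^d$, $d\ge2$. Its dual is $\norm\cdot_*$, and the two unit balls are $K$ and $K^\circ$. A convex function $f$ is to be minimized over a known compact convex set $\X$ of diameter at most $D$. Queried at $x$, an oracle $O$ returns $\hat g$ with
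\[
\E[\hat g\mid x]\in\partial f(x),\qquad \norm{\hat g}_*\le B\quad\text{a.s.}
\]
Errors scale with $DB$, so we set $D=B=1$.

An \emph{$r$-bit quantizer} $Q$ is a randomized encoder $\R^d\to\{0,1\}^r$ followed by a decoder. The same quantizer is applied to every oracle output, with fresh randomness. As in the schemes of~\cite{MT} for $p<2$, part of this randomness, the \emph{seed}, may be shared by encoder and decoder. An algorithm $\pi$ makes $T$ queries, sees the quantized outputs and returns $\hat x\in\X$. Put
\[
\ep(T,r)=\sup_{\X}\inf_{\pi,Q}\sup_{f,O}\E\big[f(\hat x)-\min\nolimits_\X f\big],
\qquad
\Delta=\sup_{T,\xi}\frac1{\sqrt T}\,\E\Big\|\sum_{t\le T}\xi_t\Big\|_*,
\]
where $\xi$ ranges over martingale difference sequences with values in $K^\circ$. Without quantization, the error $2\Delta/\sqrt T$ is achievable (Theorem~\ref{t:basic}). We define
\[
r^*(T)=\min\{r\ge1:\ \ep(T,r)\le4\Delta/\sqrt T\}.
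\]

We also consider \emph{adaptive variable-length} quantizers. These may depend on earlier messages and seeds and may output any binary string, provided the expected length is at most $r$ for every input in $K^\circ$ and every past. The corresponding quantities are $\bar\ep\le\ep$ and $\bar r^*\le r^*$.

\begin{rem}[The benchmark]\label{r:bench}
As in~\cite{MT}, the benchmark is the guarantee of mirror descent type methods. Up to a constant, $\Delta$ is the best coefficient in a $\sqrt T$ regret bound for online linear optimization~\cite{RST}, so no mirror map gives a better guarantee. For $\ell_p$ it is also the minimax constant of the stochastic problem~\cite{LD}. We do not claim this for every norm.
\end{rem}

\subsection{Facts from Convex Geometry}
A norm is \emph{unconditional} if it is invariant under sign changes of the coordinates, and \emph{symmetric} if it is also invariant under permutations. A norm on $\R^{n\times n}$ is \emph{unitarily invariant} if it is a symmetric norm of the singular values. Let $R$ and $R_*$ be the Euclidean circumradii of $K$ and $K^\circ$, and set
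\[
\kappa=\frac{w(K^\circ)^2}{R_*^2},\qquad \kappa_*=\frac{w(K)^2}{R^2},\qquad \mu=\frac{w(K)w(K^\circ)}{d}.
\]
Here $\kappa,\kappa_*\le d$ are the Dvoretzky dimensions of the norm and its dual. Orthogonality of martingale differences gives $\Delta\le RR_*$, and $|G|^2\le\norm G\norm G_*$ gives $\mu\gtrsim1$.

Our problem is unchanged if $K$ is replaced by an invertible linear image, called a \emph{position}. We use the following results; see~\cite{Pis} for F1--F5 and~\cite{Tal} for F6.
\begin{enumerate}
\item[F1.] (John) Some position has $RR_*\le\sqrt d$, and for a symmetric norm the given one does. Hence $\Delta^2\le d$ always, and $\Delta^2\le n$ for unitarily invariant norms.
\item[F2.] (Sudakov) For $k\ge1$, $K^\circ$ contains a Euclidean $Cw(K^\circ)/\sqrt k$-net of size at most $2^k$.
\item[F3.] (Pisier; Figiel and Tomczak-Jaegermann) If $F:\R^d\to K$ and $H=\E[F(G)G^\top]$, then $\E\norm{HG}\lesssim\log d$. Some position has $\mu\lesssim\log d$.
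\item[F4.] (Milman) In some position, $B_2$ is covered by $e^{Cd}$ translates of $K$, and by $e^{Cd}$ translates of $K^\circ$.
\item[F5.] (Lozanovskii) An unconditional norm has a position with $B_\infty\subset K^\circ\subset dB_1$.
\item[F6.] (Talagrand) A compact set $V$ has subsets $N_l$ of size at most $2^{2^l}$ such that $\sum_{l\ge0}2^{l/2}\dist(y,N_l)\lesssim w(V)$ for all $y\in V$. If $\E e^{\ip{u,\xi}}\le e^{\sigma^2|u|^2/2}$ for all $u$, then $\E\norm\xi_*\lesssim\sigma w(K)$.
\end{enumerate}

\subsection{A Convergence Bound for Unbiased Quantizers}
Let $Q$ satisfy $\E Q(y)=y$ on $K^\circ$, with $\E|Q(y)|$ bounded. We measure its noise by
\[
\alpha_T(Q)=\sup\frac1{\sqrt T}\,\E\Big\|\sum_{t\le T}\big(Q(Y_t)-Y_t\big)\Big\|_*,
\]
where each input $Y_t\in K^\circ$ may be random and may depend on the past. The next bound follows the minimax method of~\cite{RST}.

\begin{thm}\label{t:basic}
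If $Q$ is such a quantizer with $r$ bits, then $\ep(T,r)\le(2\Delta+\alpha_T(Q))/\sqrt T$.
\end{thm}
\begin{proof}
Translate so that $0\in\X\subset K$. Let $\nu$ range over finitely supported laws on $K^\circ$, with $Y\sim\nu$ and $m_\nu=\E Y$. Define
\[
U_T=h_\X,\qquad U_{t-1}(\theta)=\sup_\nu\E\, U_t(\theta-Q(Y)+m_\nu).
\]
By induction, $U_t$ is convex and $U_t(a+b)\le U_t(a)+h_\X(b)$. Unrolling the recursion and using $\norm{Y-m_\nu}_*\le2$ gives $U_0(0)\le(2\Delta+\alpha_T(Q))\sqrt T$.

The expression $\E U_t(\theta-Q(Y))+\ip{x,m_\nu}$ is affine in $x\in\X$ and in $\nu$. Its minimum over $x$ is $\E U_t(\theta-Q(Y))-h_\X(-m_\nu)\le U_{t-1}(\theta)$. By the minimax theorem, some $x_t(\theta)\in\X$ satisfies
\begin{equation}\label{e:step}
\E U_t(\theta-Q(y))+\ip{x_t(\theta),y}\le U_{t-1}(\theta)\qquad\text{for all }y\in K^\circ.
\end{equation}
We take the shortest such vector, which is a measurable choice.

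Start from $\theta_0=0$, query $x_t=x_t(\theta_{t-1})$, and set $\theta_t=\theta_{t-1}-Q(\hat g_t)$. Let $x^*$ minimize $f$. Summing~\eqref{e:step} and using $U_T(\theta_T)\ge\ip{x^*,\theta_T}$ and unbiasedness, we get $\sum_t\E\ip{\hat g_t,x_t-x^*}\le U_0(0)$. By convexity, the average of the $x_t$ has error at most $U_0(0)/T$.
\end{proof}

It therefore suffices to find quantizers with $\alpha_T\le2\Delta$. Our tool is Gaussian smoothing, in the spirit of~\cite{ALST}. If $U$ is convex and $L$-Lipschitz for $|\cdot|$, and $\Phi(\theta)=\E U(\theta+sG)$, then integration by parts gives
\begin{equation}\label{e:hess}
\nabla^2\Phi(\theta)=s^{-1}\E[\nabla U(\theta+sG)G^\top]\succeq0,\qquad |\nabla^3\Phi(\theta)[u,u,u]|\lesssim L|u|^3/s^2.
\end{equation}

\begin{lem}\label{l:smooth}
Let $N$ be a norm and $\xi_t$ martingale differences with bounded conditional third moments. Suppose the conditional covariance of $\xi_t$ is $\preceq C_t$, where $C_t$ is predictable and $\E_G N(C_tG)\le\beta$. Then
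\[
\E N\Big(\sum_{t\le T}\xi_t\Big)\le2\sqrt{T\beta\,\E N(G)}+o(\sqrt T).
\]
The last term depends only on $T$, $N$, $\beta$ and the moment bound.
\end{lem}
\begin{proof}
Take $U=N$ in~\eqref{e:hess}. Then $N\le\Phi$, $\Phi(0)=s\E N(G)$, and
\[
\tr(C_t\nabla^2\Phi(\theta))=s^{-1}\E_G\ip{\nabla N(\theta+sG),C_tG}\le\beta/s.
\]
By Taylor's formula, each step raises $\E\Phi$ by at most $\beta/(2s)+C'/s^2$, with $C'$ depending on $N$ and the moment bound. Choose $s^2=T\beta/\E N(G)$.
\end{proof}

\section{Main Result: Characterization of $r^*(T)$}

\begin{thm}\label{t:main}
Fix a norm on $\R^d$ and let $r_0=d/\Delta^2$. The following bounds hold for all $T$ beyond a threshold that depends only on the norm.
\begin{enumerate}
\item For every norm,
\[r_0\ \lesssim\ r^*(T)\ \lesssim\ r_0\,\Delta\log d.\]
Moreover, for all integers $s\le d/2$ and $m$ with $d/s\le m\le d/\sqrt{s\log d}$, some norm has $\Delta\asymp\sqrt s$ and $m\lesssim r^*(T)\lesssim m\log d$.
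\item For every unconditional norm, $r^*(T)\lesssim r_0\log^2d$. This order is attained for infinitely many $d$.
\item For every symmetric norm, $r^*(T)\lesssim r_0\log d$, and this order is attained. Furthermore,
\[\mu^2r_0\ \lesssim\ r^*(T)\ \lesssim\ \frac d{\kappa\vee\kappa_*}\,\mu^2r_0.\]
\item For every unitarily invariant norm on $\R^{n\times n}$, with $d=n^2$,
\[r^*(T)\asymp r_0.\]
\item For every norm, $r_0\lesssim\bar r^*(T)\lesssim r_0\log^2d$.
\end{enumerate}
\end{thm}

The upper bounds are proved in Sections~\ref{s:gen}--\ref{s:chain}. The lower bounds and examples are in Section~\ref{s:lb}. We first record the classical cases.

\begin{cor}\label{c:lp}
For large $T$, a symmetric norm with $\kappa_*\gtrsim d$ has $r^*(T)\asymp\kappa$. For $\ell_p$ and Schatten norms the order of $r^*(T)$ is as follows, uniformly in $p$.
\begin{center}
\begin{tabular}{lcc}
&$1\le p\le2$&$2\le p\le\infty$\\\hline
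$\ell_p$ on $\R^d$&$d$&$(p\wedge\log d)\,d^{2/p}$\\
Schatten-$p$ on $\R^{n\times n}$&$n^2/(q\wedge\log n)$&$n^{1+2/p}$
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
For a symmetric norm, let the $\xi_t$ be independent random signed permutations of a longest vector in $K^\circ$. The central limit theorem gives $\Delta\ge R_*w(K)/\sqrt d$. If $\kappa_*\gtrsim d$, this matches $\Delta\le RR_*$, so $\mu^2r_0\asymp\kappa$ and part 3 applies.

Recall that $\E\norm G_p\asymp\sqrt{p\wedge\log d}\,d^{1/p}$. For $p\ge2$ this gives $\kappa_*\asymp d$, $\Delta\asymp d^{1/2-1/p}$ and the stated value of $\kappa$. For $p\le2$ it gives $\kappa\asymp d$ and $\Delta^2\gtrsim\mu^2\asymp q\wedge\log d$. Uniform smoothness of $\ell_q$ gives $\Delta^2\lesssim q\wedge\log d$, so $\mu^2r_0\asymp d$.

For the Schatten-$p$ norm, $\Delta$ has the same order as for $\ell_p^n$. Diagonal matrices give the lower bound. The upper bound is $RR_*$ for $p\ge2$, and follows from uniform smoothness~\cite{BCL} for $p\le2$. Now use part 4.
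\end{proof}

\begin{rem}[The $\ell_p$ case]
For fixed $2<p<\infty$, the logarithm in the upper bound of~\cite{MT} is unnecessary, while the lower bound there misses a factor $p$. Our upper bounds for $\ell_p$ hold for every $T$. For $p<2$, the benchmark in~\cite{MT} is a large constant times $\sqrt{(\log d)/T}$, which exceeds ours when $q\ll\log d$. With that benchmark, Theorems~\ref{t:gen} and~\ref{t:lb} give the precision $\Theta(d(q\wedge\log d)/\log d)$.
\end{rem}

\begin{rem}[Sharpness for symmetric norms]
Both $\ell_1$ and $\ell_\infty$ attain $r_0\log d$. Part 3 gives $r^*\asymp\mu^2r_0$ whenever the norm or its dual has bounded cotype 2 constant, since then $\kappa\vee\kappa_*\gtrsim d$~\cite{FLM}.
\end{rem}

\begin{rem}[Matrices behave differently from vectors]
Optimization over the spectral norm ball needs $\Theta(n)$ bits per gradient. Over the nuclear norm ball it needs $\Theta(1/\log n)$ bits per entry, whereas $\ell_1$ needs a constant number of bits per coordinate.
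\end{rem}

\section{Our Quantizers for General and Unconditional Norms}\label{s:gen}

\paragraph{SignQ.}
This is the familiar sign sketch (cf.~\cite{DJW}). Given $|y|\le\rho$, the encoder draws a random unit vector $v$ with mean $y/\rho$. It sends $\sigma=\sign\ip{v,G}$, where $G$ is the seed. The decoder outputs $\rho\sqrt{\pi/2}\,\sigma G$, which has mean $y$. The $k$-bit $SignQ$ averages $k$ independent copies. Since $|\ip{u,\sigma G}|=|\ip{u,G}|$, its noise has covariance $\preceq(2\rho^2/k)I$ and is subgaussian, in the sense of F6, with parameter $O(\rho/\sqrt k)$.

\begin{thm}\label{t:gen}
For each $k\ge1$ there are unbiased quantizers with the following guarantees.
\begin{enumerate}
\item[(a)] For any norm, $k$ bits and $\alpha_T\lesssim R_*w(K)/\sqrt k$.
\item[(b)] For any norm, $2k$ bits and $\alpha_T\lesssim(d\log d)/k$.
\item[(c)] For an unconditional norm, $O(k\log d)$ bits and $\alpha_T\lesssim\sqrt{(d\log d)/k}+o(1)$.
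\end{enumerate}
\end{thm}
\begin{proof}
(a) The accumulated noise of $SignQ$ is subgaussian with parameter $O(\rho\sqrt{T/k})$. Take $\rho=R_*$ and apply F6.

(b) Use the position in F3. Send the nearest point of the net in F2, and apply $SignQ$ to the residual with $\rho=Cw(K^\circ)/\sqrt k$. As in (a), $\alpha_T\lesssim w(K)w(K^\circ)/k$.

(c) Use the position in F5 and the quantizer $SimQ$ of~\cite{MT} with radius $d$. It outputs $d\sign(y_i)e_i$ with probability $|y_i|/d$, and otherwise $0$. The average of $k$ copies has covariance $\preceq C_y=(d/k)\diag(|y_i|)$. By unconditionality, $\norm{C_yG}_*\le(d/k)\norm G_\infty$. Also $\norm G_*\le\norm G_\infty$. Apply Lemma~\ref{l:smooth}, including the current input in the conditioning.
\end{proof}

By Theorem~\ref{t:basic}, (b) with $k\asymp(d\log d)/\Delta$ gives the upper bound in part 1 of Theorem~\ref{t:main}. Likewise (c) with $k\asymp r_0\log d$ gives that in part 2. Finally, (a) gives
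\begin{equation}\label{e:kappa}
r^*(T)\lesssim(R_*w(K)/\Delta)^2=(d/\kappa)\,\mu^2r_0.
\end{equation}

\section{Our Quantizers for Matrix Norms and Symmetric Norms}\label{s:level}

\subsection{The quantizer $LevelQ$}
We treat together unitarily invariant norms on $\R^{n\times n}$ and symmetric norms on $\R^n$. Let $s_1(Y)\ge\dots\ge s_n(Y)$ be the singular values, or the absolute values of the coordinates. In this section, $\norm Y_\infty=s_1(Y)$ and $\norm Y_1=\sum_is_i(Y)$.

Let $\varphi(j)$ be the dual norm of an element with $s_1=\dots=s_j=1$ and all other $s_i$ zero. Averaging over permutations shows that $j/\varphi(j)$ is nondecreasing, and that $\sum_{i\le j}s_i(Y)\le j/\varphi(j)$ for $Y\in K^\circ$.

Below, $j$ and $k$ range over the powers of two in $[1,n]$. Write $Y=\sum_kY_k$, where the \emph{level} $Y_k$ retains the $s_i$ with $k\le i<2k$. For $Y\in K^\circ$, it has rank or support size at most $k$, and
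\begin{equation}\label{e:levels}
\norm{Y_k}_\infty\le\frac1{\varphi(k)},\qquad\sum_{k\le j}\norm{Y_k}_1\le\frac{2j}{\varphi(j)}.
\end{equation}
Define
\[
\omega_k=\frac1{30}\Big(\frac kn\Big)^{1/6},\qquad
\rho_k=\min_{j\ge k}\frac j{\omega_j\varphi(j)},\qquad
\pi_k=\omega_k+\frac{\norm{Y_k}_1}{\rho_k}.
\]
Then $\rho_k$ is nondecreasing, $k/\varphi(k)\le\rho_k\le k/(\omega_k\varphi(k))$, and $\sum_k\omega_k\le1/3$. By~\eqref{e:levels},
\[
\sum_k\pi_k\le\frac13+\sum_j\frac{\omega_j\varphi(j)}j\sum_{k\le j}\norm{Y_k}_1\le1.
\]

\paragraph{LevelQ.}
The encoder picks level $k$ with probability $\pi_k$, and no level with the remaining probability. It sends $k$ and an unbiased description $\hat A_k$ of $A_k=Y_k/(\pi_k\rho_k)$; note that $\norm{A_k}_1\le1$. The descriptions are specified in the next two subsections. Let $Z_k=\rho_k\hat A_k$ if level $k$ is picked, and $Z_k=0$ otherwise, so that $\E Z_k=Y_k$. The decoder outputs $\sum_kZ_k$. The quantizer $LevelQ$ averages $m$ independent copies of this procedure.

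\begin{lem}\label{l:level}
Suppose that, for all inputs and levels, $\hat A_k$ has bounded third moment and $\E|\hat A_k|^2\lesssim1$. Suppose also that $\E[Z_k\otimes Z_k]\preceq C_k$, where
\begin{equation}\label{e:cond}
\E\norm{C_kG}_\infty\cdot\E\norm G_\infty\lesssim n\omega_k/\varphi(k)^2.
\end{equation}
Then $LevelQ$ has $\alpha_T\lesssim\sqrt{n/m}+o(1)$.
\end{lem}
\begin{proof}
Let $W_k$ be the noise at level $k$, that is, $Z_k-Y_k$ averaged over the copies and summed over the $T$ steps. Put $W=\sum_kW_k$ and $H_j=\sum_{k\le j}W_k$. For $j\le i<2j$,
\[
s_i(W)\le s_j(H_j)+\norm{W-H_j}_\infty\le\frac{|H_j|}{\sqrt j}+\sum_{k>j}\norm{W_k}_\infty.
\]
The term $|H_j|/\sqrt j$ occurs for at most $j$ indices $i$, and $\norm{W_k}_\infty$ occurs only for $i<k$. Monotonicity and the triangle inequality therefore give
\[
\norm W_*\le\sum_k\varphi(k)\Big(\frac{|H_k|}{\sqrt k}+\norm{W_k}_\infty\Big).
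\]
Each copy picks at most one level and $\rho_k$ is nondecreasing, so $\E|H_k|^2\lesssim T\rho_k^2/m$. Lemma~\ref{l:smooth} and~\eqref{e:cond} give $\varphi(k)\E\norm{W_k}_\infty\lesssim\sqrt{Tn\omega_k/m}+o(\sqrt T)$. Hence
\[
\alpha_T\lesssim\sqrt{\frac nm}\sum_k\Big[\Big(\frac kn\Big)^{1/3}+\Big(\frac kn\Big)^{1/12}\Big]+o(1),
\]
and the sum is bounded by an absolute constant.
\end{proof}

\subsection{An optimal quantizer for unitarily invariant norms}
\begin{thm}\label{t:mat}
For a unitarily invariant norm, $LevelQ$ can be implemented with $3nm$ bits and $\alpha_T\lesssim\sqrt{n/m}+o(1)$.
\end{thm}
\begin{proof}
Let $Y_k=\sum_is_iu_iv_i^\top$ be a singular value decomposition. With independent uniform signs $\varepsilon_i$, set
\[
a=\sum_i\varepsilon_i\sqrt{\frac{s_i}{\pi_k\rho_k}}\,u_i,\qquad b=\sum_i\varepsilon_i\sqrt{\frac{s_i}{\pi_k\rho_k}}\,v_i.
\]
Then $|a|,|b|\le1$ and $\E ab^\top=A_k$. Quantize $a$ and $b$ independently with $n$-bit $SignQ$, and let $\hat A_k=\hat a\hat b^\top$. Including the level, a copy takes at most $3n$ bits. Also $\E|\hat A_k|^2\le9$.

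Given $a$, we have $\E\hat a\hat a^\top\preceq aa^\top+(2/n)I$, and similarly for $b$. So for any matrix $F$,
\[
\E\ip{F,Z_k}^2\le\pi_k\rho_k^2\,\E\Big[(a^\top Fb)^2+\frac2n|F^\top a|^2+\frac2n|Fb|^2+\frac4{n^2}|F|^2\Big].
\]
Let $P=\sum_is_iu_iu_i^\top$ and $P'=\sum_is_iv_iv_i^\top$. Apply $\E(\varepsilon^\top M\varepsilon)^2\le(\tr M)^2+2|M|^2$ to $M_{il}=\sqrt{s_is_l}\,u_i^\top Fv_l$. The right side above is then at most $\ip{F,C_kF}$, where
\[
C_kF=\frac{\ip{F,Y_k}Y_k+2PFP'}{\omega_k}+\frac{2\rho_k}n(PF+FP')+\frac{4\rho_k^2}{n^2}F.
\]
The matrices $Y_k,P,P'$ have rank at most $k$ and spectral norm at most $1/\varphi(k)$. A $k\times k$ Gaussian matrix has expected spectral norm $O(\sqrt k)$. Thus
\[
\E\norm{C_kG}_\infty\lesssim\frac1{\varphi(k)^2}\Big(\frac{\sqrt k}{\omega_k}+\frac k{\omega_k\sqrt n}+\frac{k^2}{\omega_k^2n^{3/2}}\Big)\lesssim\frac{\sqrt n\,\omega_k}{\varphi(k)^2}.
\]
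Since $\E\norm G_\infty\lesssim\sqrt n$, this gives~\eqref{e:cond}.
\end{proof}

By F1 we may take an integer $m\asymp n/\Delta^2$. This proves the upper bound in part 4.

\subsection{Two quantizers for symmetric norms}
\begin{thm}\label{t:sym}
For a symmetric norm on $\R^d$, $LevelQ$ can be implemented with $O(m\log d)$ bits and $\alpha_T\lesssim\sqrt{d/m}+o(1)$.
\end{thm}
\begin{proof}
For $k\le d/\log^2d$, describe $A_k$ by $SimQ$ with radius $1$. Then $|\hat A_k|\le1$ and we may take $C_k=(\rho_k/\varphi(k))I$. Condition~\eqref{e:cond} holds because $k\log d\lesssim d\omega_k^2$.

For larger $k$, use $\norm{A_k}_\infty\le1/(k\omega_k)$. Choose a set $J$ of exactly $k$ coordinates containing the support of $A_k$. The seed lists $\lceil d/k\rceil$ independent uniform coordinates. With a probability $\gamma\ge1/2$ that depends only on $k$ and $d$, one of them lies in $J$. The first such coordinate $i$ is uniform on $J$. Send its place in the list and a random sign $\sigma$ with mean $k\omega_kA_k(i)$. Decode this as $\sigma e_i/(\gamma\omega_k)$, or as $0$ if the list misses $J$.

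This estimate is unbiased and costs $O(\log(2d/k))$ bits. Its second moment matrix is $\preceq2\diag(1_J)/(k\omega_k^2)$. Let $\hat A_k$ average $n_k=\lceil\log d/\log(2d/k)\rceil$ such estimates, at a cost of $O(\log d)$ bits. Since $\omega_k^2\gtrsim(\log d)^{-2/3}$, we have $\E|\hat A_k|^2\le1+2/(\omega_k^2n_k)\lesssim1$. We may take
\[
C_k=\frac{Y_kY_k^\top}{\omega_k}+\frac{2k}{\omega_k^4\varphi(k)^2n_k}I.
\]
The left side of~\eqref{e:cond} is then at most a constant times
\[
\frac1{\varphi(k)^2}\Big(\frac{\sqrt{k\log d}}{\omega_k}+\frac{k\log(2d/k)}{\omega_k^4}\Big)\lesssim\frac{d\,(k/d)^{1/3}\log(2d/k)}{\varphi(k)^2}\lesssim\frac{d\omega_k}{\varphi(k)^2}.\qedhere
\]
\end{proof}

Taking $m\asymp r_0$ gives $r^*(T)\lesssim r_0\log d$. The remaining upper bound in part 3 uses a random codebook.

\begin{thm}\label{t:code}
For a symmetric norm and an integer $k\ge\ln(ed)$, there is an unbiased quantizer with $O(k)$ bits and $\alpha_T\lesssim R\,w(K^\circ)/\sqrt k$.
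\end{thm}
\begin{proof}
Send the nearest point of the net in F2. The residual lies in $V=2K^\circ\cap\rho B_2$, where $\rho=Cw(K^\circ)/\sqrt k$. It suffices to quantize $V$ without bias by vectors of length $O(\rho)$, since then $\alpha_T\lesssim R\rho$.

Let $b_i=\sqrt{\ln(ed/i)}$. We have $\E s_i(G)\gtrsim b_i$ for $i\le\lceil d/2\rceil$. By Jensen's inequality, every symmetric norm $N$ therefore satisfies
\begin{equation}\label{e:b}
N(b)\lesssim\E N(G).
\end{equation}
In particular, $h_V(b)\lesssim\rho\sqrt k$.

Let $s\le d$ be the largest integer with $sb_s^2\le k$. The codebook $\mathcal C$ contains $0$ and a $1/2$-net of the unit sphere of each $s$-dimensional coordinate subspace. For each $i>s$, put $n_i=\lfloor k/b_i^2\rfloor\in[1,i]$. Add $\lceil e^{2k}\rceil$ independent uniformly random vectors having $n_i$ nonzero entries, each equal to $\pm n_i^{-1/2}$. The codebook has $e^{O(k)}$ elements, lies in $B_2$, and serves as the seed.

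Let $H(u)=\E\max_{c\in\mathcal C}\ip{u,c}$. The nets give $(\sum_{i\le s}s_i(u)^2)^{1/2}\le2H(u)$. Now fix $i>s$. A random vector of the $i$th kind is supported on the $i$ largest coordinates of $u$, with matching signs, with probability at least $(i/2ed)^{n_i}\ge e^{-2k}$. Hence $H(u)\gtrsim\sqrt{n_i}\,s_i(u)\gtrsim\sqrt k\,s_i(u)/b_i$. Splitting $u$ after its $s$ largest coordinates,
\[
h_V(u)\lesssim\rho H(u)+H(u)h_V(b)/\sqrt k\lesssim\rho H(u).
\]
The function $H$ is the support function of the Minkowski average $\E\conv\mathcal C$. So every $v\in V$ equals $C\rho\,\E[c_v(\mathcal C)]$ for some choice of $c_v(\mathcal C)\in\conv\mathcal C$. The encoder sends a random codeword with mean $c_v(\mathcal C)$, and the decoder multiplies it by $C\rho$.
\end{proof}

This gives $r^*(T)\lesssim\log d+(Rw(K^\circ)/\Delta)^2$. The second term equals $(d/\kappa_*)\mu^2r_0$, and is at least $\kappa$ because $\Delta\le RR_*$. It absorbs the first term, since $\kappa\gtrsim\log d$. To see the latter, note that $\sum_{i\le j}b_i\ge jb_j\ge b_1\sqrt j$. Hence $\ip{b,y}\ge b_1|y|$ for every nonnegative nonincreasing $y$, and~\eqref{e:b} yields $w(K^\circ)\gtrsim\norm b\ge b_1R_*$. Together with~\eqref{e:kappa}, this proves the upper bounds in part 3.

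\section{Our Adaptive Variable-Length Quantizer}\label{s:chain}
The quantizer $ChainQ$ applies randomized telescoping~\cite{RG} to a generic chaining. For the link between chaining and variable-length codes, see~\cite{CR}.

\begin{lem}[$ChainQ$]\label{l:chain}
Let $V\subset\R^d$ be an origin-symmetric convex body and $k$ a power of two. There is an unbiased quantizer for $V$ with expected length $O(k)$ whose noise $\xi$ satisfies $\E|\xi|^2\lesssim w(V)^2/k$ and $\E|\xi|^3\le C_dw(V)^3$.
\end{lem}
\begin{proof}
Add to each $N_l$ in F6 a volumetric net of at most $2^{2^l}$ points, so that also $\dist(y,N_l)\lesssim2^{-2^l/d}w(V)$. Let $y_l\in N_l$ be nearest to the input $y$, and let $z_l=y_l-y_{l-1}$. Then $\sum_l2^{l/2}|z_l|\le v$, where $v=Cw(V)$.

Send $y_{l_0}$, where $2^{l_0}=k$. Independently for each $l>l_0$, send $(l,y_{l-1},y_l)$ in $O(2^l)$ bits with probability
\[
p_l=k2^{-l/2}|z_l|/v\le k2^{-l}.
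\]
The decoder can compute $p_l$ for each triple received, and adds $z_l/p_l$ to $y_{l_0}$. The result is unbiased. We have $\sum_l2^lp_l\le k$ and $\E|\xi|^2\le\sum_l|z_l|^2/p_l\le v^2/k$. Finally, $(\E|\xi|^3)^{1/3}\le2\sum_l|z_l|p_l^{-2/3}$. The doubly exponential decay of $|z_l|$ bounds this by $v$ times a function of $d$.
\end{proof}

\begin{thm}\label{t:var}
For every norm and every power of two $k$,
\[\sqrt T\,\bar\ep(T,Ck)\le2\Delta+C\sqrt{d/k}\,\log d+o(1).\]
\end{thm}
\begin{proof}
Use the position in F3. Take $U_t$ and $x_t(\cdot)$ from the proof of Theorem~\ref{t:basic}, with $Q$ the identity. Set $\Phi_t(\theta)=\E U_t(\theta+sG)$ and $\bar x_t(\theta)=\E x_t(\theta+sG)\in\X$. Averaging~\eqref{e:step} gives
\[
\Phi_t(\theta-y)+\ip{\bar x_t(\theta),y}\le\Phi_{t-1}(\theta)\qquad(y\in K^\circ).
\]
Also $\Phi_T\ge h_\X$ and $\Phi_0(0)\le2\Delta\sqrt T+sw(K)$. We run the same algorithm with $\bar x_t$ in place of $x_t$.

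At step $t$, the matrix $H=s\nabla^2\Phi_t(\theta_{t-1})$ is determined by the past messages. Since $\nabla U_t\in K$, \eqref{e:hess} and F3 give $\E\norm{HG}\lesssim\log d$. Put $\lambda=(\log d)/w(K^\circ)$ and $M=(H+\lambda I)^{1/2}$. As $M^2\preceq H^2/\lambda+2\lambda I$, comparison of Gaussian covariances gives
\[
w(MK^\circ)=\E\norm{MG}\le\lambda^{-1/2}\E\norm{HG}+\sqrt{2\lambda}\,w(K^\circ)\lesssim\sqrt{w(K^\circ)\log d}.
\]
Apply $ChainQ$ for $V=MK^\circ$ to $M\hat g_t$, and multiply the output by $M^{-1}$. The resulting noise $\xi$ is centered and satisfies $\E\ip{\xi,H\xi}\lesssim w(K^\circ)(\log d)/k$. Its third moment is bounded in terms of the norm alone.

By~\eqref{e:hess}, the Hessian of $\Phi_t$ at $\theta_{t-1}-\hat g_t$ is within $C'/s^2$ of $H/s$, where $C'$ denotes constants depending only on the norm. So by Taylor's formula, the noise raises $\E\Phi_t$ by at most $Cw(K^\circ)(\log d)/(ks)+C'/s^2$. Summing as in Theorem~\ref{t:basic}, $T$ times the error is at most
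\[
2\Delta\sqrt T+sw(K)+\frac{CTw(K^\circ)\log d}{ks}+\frac{C'T}{s^2}.
\]
Choose $s$ to balance the middle terms. It is proportional to $\sqrt T$, so the last term is bounded. The claim follows from $w(K)w(K^\circ)\lesssim d\log d$.
\end{proof}

Taking $k\asymp r_0\log^2d$ proves the upper bound in part 5.

\section{Proof of the Lower Bounds in Theorem~\ref{t:main}}\label{s:lb}
All our hard instances are linear functions, with oracles obtained by slightly tilting one distribution. The next lemma is a van Trees type argument. Its bound on the trace of the Fisher information follows~\cite{BHO}.

\begin{lem}\label{l:tilt}
Let $(Y,S)$ be a pair of centered random vectors in $\R^d$, with $Y\in K^\circ$ and $S$ bounded, and let $A=\E YS^\top$. Suppose that
\begin{equation}\label{e:mom}
(\E\ip{S,u}^k)^{1/k}\lesssim\sqrt k\,|u|\qquad\text{for all $u$ and all even $k\le2r+2$.}
\end{equation}
\begin{enumerate}
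\item[(a)] Let $\X\subset K\cap B_2$ be an origin-symmetric convex body. Suppose $A\Gamma=aP$, where $a>0$, $\Gamma$ is a Euclidean contraction and $P$ is an orthogonal projection. Then
\[\liminf_{T\to\infty}\sqrt T\,\ep(T,r)\gtrsim a\,w(P\X)^2/\sqrt r.\]
If~\eqref{e:mom} holds for all even $k$, the same is true for $\bar\ep$.
\item[(b)] Suppose $A=aI$ with $a>0$, and the norm is unconditional and invariant under a transitive group of coordinate permutations. Then
\[\liminf_{T\to\infty}\sqrt T\,\ep(T,r)\gtrsim a\,w(K)\sqrt{d/r}.\]
\end{enumerate}
\end{lem}
\begin{proof}
In (b) we take $\X=K$ and $\Gamma=P$, for a projection $P$ chosen below. These domains have diameter at most $2$, which costs only a factor $2$. Fix a protocol. Its \emph{transcript} consists of the messages, the seeds and the algorithm's own randomness.

\emph{The oracles.} For $|\theta|\le1/(2\sup|S|)$, draw $(Y_t,S_t)$ from the law with density $1+\ip{\theta,S}$ and return $Y_t$. This is an oracle for $f(x)=\ip{A\theta,x}$. Let $v_t$ be the conditional mean of $S_t$, under $\theta=0$, given the transcript through step $t$. The likelihood ratio of the transcript is $\prod_t(1+\ip{\theta,v_t})$. Under $\theta$, the vectors $V_t=v_t/(1+\ip{\theta,v_t})$ are bounded martingale differences. Their conditional covariance is $\preceq2J_t$, where $J_t=\E_0[v_tv_t^\top\mid\text{past}]$.

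\emph{Information in one message.} Fix the past and the seed. Consider a message of length $\ell$ that has probability $p$ under $\theta=0$. H\"older's inequality and~\eqref{e:mom} with $k=2\ell+2$ give
\[
p|v_t|^2\lesssim kp^{1-2/k}\le4k(p+4^{-\ell}),
\]
where the last step separates the cases $p\ge4^{-\ell}$ and $p<4^{-\ell}$. There are $2^\ell$ strings of length $\ell$. Summing over messages and averaging over the seed gives $\tr J_t\lesssim r$.

\emph{The average error.} Let $z$ be standard Gaussian and $\delta=\eta/\sqrt T$, with $\eta$ fixed. Let $\theta$ be the point of the allowed ball nearest to $\delta\Gamma z$. This is a Lipschitz function of $z$, and equals $\delta\Gamma z$ except with probability exponentially small in $T$. The error is $h_\X(A\theta)+\ip{A\theta,\hat x}$, so its mean is
\[
a\delta\big(w(P\X)+\E\ip{z,P\hat x}+o(1)\big).
\]
Gaussian integration by parts against the likelihood ratio gives
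\[
\E\ip{z,P\hat x}=\delta\,\E\Big\langle\Gamma^\top\sum_tV_t,P\hat x\Big\rangle+o(1).
\]
Hence, uniformly over protocols, the mean error is at least
\begin{equation}\label{e:lb}
a\delta\Big(w(P\X)-\delta\,\E h_\X\Big(P\Gamma^\top\sum_tV_t\Big)-o(1)\Big).
\end{equation}

In (a), the expectation in~\eqref{e:lb} is at most $\E|\sum_tV_t|\lesssim\sqrt{rT}$. Take $\eta=c\,w(P\X)/\sqrt r$.

In (b) the quantizer is fixed, so $J_t=J$ is a constant matrix. Let $P$ project onto its eigenvectors with eigenvalue at most $2\tr J/d$; then $\tr P\ge d/2$. The average of the conjugates of $P$ under the symmetries of the norm is $(\tr P/d)I$. Convexity then gives $w(PK)=\E\norm{Pz}_*\ge w(K)/2$. The increments $PV_t$ have covariance $\preceq(Cr/d)I$. By Lemma~\ref{l:smooth}, the expectation in~\eqref{e:lb} is at most $Cw(K)\sqrt{rT/d}+o(\sqrt T)$. Take $\eta=c\sqrt{d/r}$.
\end{proof}

\begin{thm}\label{t:lb}
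For every norm and $r\ge1$, $\liminf_T\sqrt T\,\bar\ep(T,r)\gtrsim\sqrt{d/r}$. For every symmetric norm, $\liminf_T\sqrt T\,\ep(T,r)\gtrsim\mu\sqrt{d/r}$.
\end{thm}
\begin{proof}
In both cases $S=G\,1\{|G|\le b\}$ with $b$ sufficiently large, so~\eqref{e:mom} holds for all even $k$.

\emph{General norms.} Use the position in F4, and put $\X=K\cap B_2$ and $\X'=K^\circ\cap B_2$. The intersection of $B_2$ with a translate of $K$ lies in a translate of $2\X$. So $e^{Cd}$ translates of $2\X$ cover $B_2$. Projecting and comparing volumes, $P\X$ has volume radius $\gtrsim1$ for every orthogonal projection $P$ of rank $\gtrsim d$. Urysohn's inequality gives $w(P\X)\gtrsim\sqrt d$. In the same way, $w(\X')\gtrsim\sqrt d$.

Let $Y=\nabla h_{\X'}(G)\in\X'$. Then $\tr A\ge w(\X')/2\ge c\sqrt d$. Since $\E SS^\top\preceq I$, we also have $|A|^2\le\E|Y|^2\le1$. The singular values of $A$ that exceed $a=c/(2\sqrt d)$ sum to at least $c\sqrt d/2$. By Cauchy--Schwarz there are at least $c^2d/4$ of them. So $A\Gamma=aP$ for a contraction $\Gamma$ and a projection $P$ of at least that rank. Apply Lemma~\ref{l:tilt}(a).

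\emph{Symmetric norms.} Let $Y=\nabla h_{K^\circ}(G)$. The matrix $A$ commutes with all signed permutations, so $A=aI$ with $a\ge w(K^\circ)/(2d)$. Apply Lemma~\ref{l:tilt}(b).
\end{proof}

These bounds exceed $4\Delta$ when $r\le cr_0$ and $r\le c\mu^2r_0$, respectively. Only finitely many $r$ are involved, so the lower bounds in parts 1, 3, 4 and 5 hold for all large $T$.

It remains to construct the two examples. Both have $K^\circ=B_1^s\times L$, with $L\subset\R^n$ and $d=s+n$. If $\Delta_L$ is the constant for the dual ball $L$, then $\sqrt s\le\Delta\le\sqrt s+\Delta_L$. Lower bounds on the error for $L$ carry over to the product by padding with zeros. The idea is that a short message cannot exploit the small support of a distribution with limited independence.

\paragraph{The example in part 1.}
Let $S\in\{\pm1\}^n$ have uniform, $2m$-wise independent coordinates and a support $\mathcal S$ of size at most $(2n)^{2m}$. For instance, take a uniform polynomial of degree less than $2m$ over a binary field of size in $[n,2n)$, and keep one bit of each of $n$ values. Put
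\[
a=(m\log d)^{-1/2},\qquad L=\conv(B_2\cup a\mathcal S\cup-a\mathcal S).
\]
Then $L^\circ\subset B_2$, and $\Delta_L\le1\vee a\sqrt n\le\sqrt s$ since $m\ge d/s$. So $\Delta\asymp\sqrt s$. The Gaussian maximal inequality gives $w(L)\lesssim\sqrt n$, and then $\mu\gtrsim1$ gives $w(L^\circ)\gtrsim\sqrt n$.

For $r<m$, the moments in~\eqref{e:mom} equal those of independent signs. Lemma~\ref{l:tilt}(a) with $Y=aS$, $\X=L^\circ$ and $\Gamma=P=I$ gives
\[
\liminf_T\sqrt T\,\ep(T,r)\gtrsim\frac d{\sqrt{mr\log d}}\ge\sqrt{\frac{sm}r}.
\]
Hence $r^*(T)\gtrsim m$.

For the upper bound, round $\hat g$ without bias to a point of $\{\pm e_i\}\times(B_2\cup\pm a\mathcal S)$. This yields another admissible oracle, and the proof of Theorem~\ref{t:basic} is unchanged for oracles with values in a subset of $K^\circ$. Send the first component exactly. Send the second exactly if it lies in $\pm a\mathcal S$, and otherwise by $SignQ$ with $\lceil Cd/s\rceil$ bits. This uses $O(m\log d)$ bits and, by F6, has $\alpha_T\le2\Delta$.

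\paragraph{The example in part 2.}
Let $s=n$ be a large power of $2^{10}$, $\lambda=n^{1/10}$ and $m=\sqrt n$. Index the coordinates by the field $\mathbb F_n$, and fix $F_0\subset\mathbb F_n$ of size $n/\lambda$. Let $J$ be the preimage of $F_0$ under a uniform polynomial of degree less than $2m$. Replace $J$ by $\emptyset$ if it has more than $2n/\lambda$ elements. Let $L$ be the convex hull of $B_\infty$ and all signed copies of the possible vectors $\lambda1_J$. It is unconditional and invariant under translations of $\mathbb F_n$. Since $B_\infty\subset L\subset\lambda B_\infty$, we have $\Delta_L\lesssim\lambda\sqrt{\log n}$. Thus $\Delta\asymp\sqrt d$ and $r_0\asymp1$.

With independent uniform signs $\varepsilon_i$, put
\[
Y_i=\lambda\varepsilon_i1\{i\in J\},\qquad S_i=\sqrt{\ln\lambda}\,\varepsilon_i1\{i\in J\}.
\]
Pairwise independence and Markov's inequality give $\Pr(i\in J)\ge1/(4\lambda)$. So $A=aI$ with $a\gtrsim\sqrt{\log n}$. For even $k\le2m$, the $k$th moment of $\ip{S,u}$ is at most its value when the events $\{i\in J\}$ are independent with probability $1/\lambda$. In that case $\E e^{S_i^2}\le2$, so~\eqref{e:mom} holds for $r<m$.

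Let $M$ be the set of the $n^{9/10}$ largest coordinates of $G$ in absolute value. It is a uniform random set. By the Chernoff bound, the probability that it meets some possible $J$ in more than $4n^{4/5}$ points is at most $n^{2m}e^{-cn^{4/5}}$. Outside this event, $\sign(G)1_M/(4n^{9/10})\in L^\circ$. With high probability, $|G_i|\gtrsim\sqrt{\log n}$ for all $i\in M$. Therefore $w(L^\circ)\gtrsim\sqrt{\log n}$.

Lemma~\ref{l:tilt}(b) now gives $\liminf_T\sqrt T\,\ep(T,r)\gtrsim\sqrt{n/r}\,\log n$ for $r<m$. Hence $r^*(T)\gtrsim\log^2d\asymp r_0\log^2d$. This completes the proof of Theorem~\ref{t:main}.

\section{Comments on the General Tradeoff and Remaining Gaps}
Our bounds also determine the minimax error below the critical precision, without reference to a benchmark. For a unitarily invariant norm and $3n\le r\le r_0$, Theorems~\ref{t:mat} and~\ref{t:lb} give $\ep(T,r)\asymp n/\sqrt{rT}$ for large $T$. For a symmetric norm with $\kappa\vee\kappa_*\gtrsim d$ and $C\log d\le r\le\mu^2r_0$, the error is of order $\mu\sqrt{d/(rT)}$.

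The formula $r^*\asymp\mu^2r_0$ does not extend to all symmetric norms. Take $\norm y_*=\norm y_\infty\vee(\norm y_1/j)$ with $j=\lceil d/\sqrt{\log d}\rceil$. Then $\Delta^2\asymp\log d$ and $\mu^2r_0\asymp d\log\log d/\log d$. On $j$ coordinates, however, the problem is that of $\ell_1^j$, so $r^*\gtrsim d/\sqrt{\log d}$. We do not have a formula up to constants for every symmetric norm.

Some logarithmic factors remain in parts 1 and 5, and we do not know whether part 5 holds without adaptivity. We have not optimized the threshold on $T$, and we make no claim of computational efficiency for general norms.

\end{document}
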